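\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
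\newcommand{\pib}{\overline{\pi}}

\begin{document}

\title{Tanisaki ideals and the 0-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Rhoades found a 0-Hecke analog $S_{n,k}$ of the generalized coinvariant algebra $R_{n,k}$ and asked for a similar analog of the Garsia--Procesi module $R_\lambda$. We construct one for each of Griffin's rings $R_{n,\lambda,s}$, a family containing both $R_{n,k}$ and $R_\lambda$. Our quotient rings carry an action of the Hecke algebra $H_n(q)$ over any field and for any $q$, and they form a flat family over $\ZZ[q]$. We give generators of the defining ideals for $q\neq0$ and a closed formula for a Gr\"obner basis at $q=0$. It follows that the problem of Huang and Rhoades has exactly one solution for each $\lambda$. Their isomorphism with a module of ordered set partitions extends precisely when $\lambda$ is a hook.
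\end{abstract}

\keywords{Hecke algebra, Tanisaki ideal, ordered set partition, Gr\"obner basis}
\maketitle

\section{Introduction}

This paper extends the main theorem of Huang and Rhoades \cite{HR} from generalized coinvariant algebras to a family of rings which includes the cohomology rings of all type A Springer fibers. In doing so it solves \cite[Problem 7.2]{HR}.

Write $\xx_n=(x_1,\dots,x_n)$ and $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, let $e_d(S)$ be the elementary symmetric polynomial in the variables indexed by $S$. Fix integers $1\le k\le n$, a partition $\lambda\vdash k$ with conjugate $\lambda'$, and an integer $s\ge\ell(\lambda)$. Put $\delta_m=\delta_m(\lambda):=\lambda'_{m+1}+\lambda'_{m+2}+\cdots$. Griffin \cite{Griffin} introduced the graded $\symm_n$-module $R_{n,\lambda,s}:=\QQ[\xx_n]/I_{n,\lambda,s}$, where
\begin{equation}\label{griffin}
I_{n,\lambda,s}:=\langle x_1^s,\dots,x_n^s\rangle+\langle e_d(S)\,:\,S\subseteq[n],\ d>|S|-\delta_{n-|S|}\rangle .
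\end{equation}
Its dimension is the size of the set $\OP_{n,\lambda,s}$ of sequences $(B_1\mid\cdots\mid B_s)$ of disjoint, possibly empty, sets with union $[n]$ and $|B_{s+1-i}|\ge\lambda_i$ for all $i$. (We list the blocks in the reverse of Griffin's order.) Two cases had been studied earlier.
\begin{itemize}
\item For $\lambda=(1^k)$ and $s=k$ we get the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS}, and $\OP_{n,\lambda,s}$ is the set $\OP_{n,k}$ of ordered set partitions with $k$ blocks.
\item For $k=n$ we get the \emph{Tanisaki ideal} $I_\lambda$ \cite{Tanisaki} and the \emph{Garsia--Procesi module} $R_\lambda$ \cite{GP}. The graded Frobenius series of $R_\lambda$ is a modified Hall--Littlewood function.
\end{itemize}

Now let $\FF$ be a field and $q\in\FF$. The \emph{Hecke algebra} $H_n(q)$ has generators $T_1,\dots,T_{n-1}$ subject to the braid relations and $(T_i+1)(T_i-q)=0$. It acts on $\FF[\xx_n]$ by
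\begin{equation}
T_i:=q\,s_i+(1-q)\pib_i,\qquad \pib_i:=\pi_i-1,\qquad \pi_i(f):=\partial_i(x_if),
\end{equation}
where $s_i$ exchanges $x_i$ with $x_{i+1}$ and $\partial_i=(1-s_i)/(x_i-x_{i+1})$. Call an ideal \emph{stable} if every $T_i$ preserves it. The ideals \eqref{griffin} are usually not stable when $q\ne1$. Previous work on replacing them includes the following.
\begin{itemize}
\item At $q=0$, Huang \cite{Huang} showed that $I_\lambda$ is stable if and only if $\lambda$ is a hook.
\item At $q=0$, Huang and Rhoades \cite{HR} showed that the ideal $J_{n,k}$ generated by $h_k(x_1,\dots,x_i)$ for $i\le n$ and $e_d(\xx_n)$ for $d>n-k$ is stable. Its quotient $S_{n,k}$ is isomorphic to $\FF[\OP_{n,k}]$ and has graded quasisymmetric characteristic $\grFrob(R_{n,k};t)$. Their Problem 7.2 asks for a homogeneous stable ideal which does the same for $\grFrob(R_\lambda;t)$.
\item Over $\QQ(q)$, Huang, Rhoades, and Scrimshaw \cite{HRSc} deformed $R_{n,k}$. They also report a result of Meyer which produces stable ideals over $\QQ(q)$ from arbitrary $\symm_n$-stable point sets, with a possible change of Hilbert series.
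\item With the Hecke parameter invertible, Blasiak \cite{Blasiak} constructed analogs of the modules $R_\lambda$ from the affine Hecke algebra and gave them canonical bases.
\end{itemize}

We use a single definition for all $q$. Cut $[k]$ into consecutive intervals, called \emph{segments}, whose sizes are the column lengths of $\lambda$ \textbf{from shortest to longest}. Let
\[
P_s(x_1,\dots,x_i;q):=\sum_m(1-q)^{v(m)-1}m
\]
be the one-row Hall--Littlewood polynomial. Here $m$ runs over the monomials of degree $s$ in $x_1,\dots,x_i$, and $v(m)$ is the number of variables dividing $m$. This polynomial is $h_s(x_1,\dots,x_i)$ at $q=0$.

\begin{defn}\label{main-definition}
Consider the ideals
\[
L^\circ_\lambda:=\langle e_d(C)\,:\,d\ge1,\ C\text{ a segment}\rangle,\qquad K_s:=\langle P_s(x_1,\dots,x_i;q)\,:\,1\le i\le n\rangle .
\]
Let $J^{(q)}_{n,\lambda,s}$ be the largest stable ideal contained in $L:=L^\circ_\lambda+K_s$, and let $S^{(q)}_{n,\lambda,s}:=\FF[\xx_n]/J^{(q)}_{n,\lambda,s}$.
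\end{defn}

At $q=1$ and $k=n$ this is a form of the fact that the inverse system of $I_\lambda$ is generated by Specht polynomials \cite{BG}. The order of the segments is irrelevant there, but it matters at $q=0$. Our main results hold over every field.
\begin{itemize}
\item For every $q$, the ring $S^{(q)}_{n,\lambda,s}$ has dimension $|\OP_{n,\lambda,s}|$ and a staircase monomial basis. All these rings are specializations of one free $\ZZ[q]$-module (Theorem~\ref{basis-theorem}). The family contains the rings of \cite{Griffin,HR,HRSc} (Corollary~\ref{special-cases}).
\item For $q\neq0$ the ideal is generated by $q$-analogs of the polynomials in \eqref{griffin} (Theorem~\ref{basis-theorem}). For $q=0$ it has a Gr\"obner basis given by explicit words in the $\pi_i$ and the variables (Theorem~\ref{groebner-theorem}).
\item If $\lambda$ is a hook, then $S^{(0)}_{n,\lambda,s}\cong\FF[\OP_{n,\lambda,s}]$ (Theorem~\ref{hook-theorem}). Otherwise no module with the same graded characteristic is isomorphic to $\FF[\OP_{n,\lambda,s}]$ (Theorem~\ref{nonhook-theorem}).
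\item The graded characteristic of $S^{(q)}_{n,\lambda,s}$ is $\grFrob(R_{n,\lambda,s};t)$ if $q=0$ or if $H_n(q)$ is semisimple (Theorem~\ref{characteristic-theorem}). For $k=n$, our ideal is the \emph{only} solution to \cite[Problem 7.2]{HR} (Theorem~\ref{unique-theorem}).
\end{itemize}

{\bf Section~\ref{Background}} collects the facts we need on Hecke algebras. {\bf Section~\ref{Hilbert}} proves the basis theorem, and {\bf Section~\ref{Groebner}} constructs the Gr\"obner basis. {\bf Section~\ref{Module}} treats the 0-Hecke module structure, and {\bf Section~\ref{Characteristic}} treats characteristics and uniqueness. {\bf Section~\ref{Conclusion}} states two questions that we leave open.

\section{Background}\label{Background}

\subsection{Stable ideals}
Throughout, $\KK$ denotes either $\ZZ[q]$ or a field with a chosen element $q$. Definition~\ref{main-definition} makes sense over $\KK$. The elements $T_w$ for $w\in\symm_n$ form a basis of $H_n(q)$, and at $q=0$ so do the $\pi_w$. We have
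\[
T_i(fg)=s_i(f)\,T_i(g)+(1-q)\,\pib_i(f)\,g .
\]
Hence $T_i$ commutes with multiplication by polynomials symmetric in $x_i,x_{i+1}$, and an $H_n(q)$-submodule of $\KK[\xx_n]$ generates a stable ideal. It also follows that for any ideal $I$, the set
\[
\core(I):=\{f\,:\,T_w(f)\in I\text{ for all }w\in\symm_n\}
\]
is the largest stable ideal in $I$. It is homogeneous if $I$ is.

\subsection{Orders on exponent vectors}
For $a\in\ZZ_{\ge0}^n$, let $|a|$ be the sum of the entries and let $a^+$ be the weakly decreasing rearrangement. We use three partial orders.
\begin{itemize}
\item $b\le a$ is the componentwise order.
\item $b\preceq a$ means that $|b|=|a|$ and $b_t+\cdots+b_n\le a_t+\cdots+a_n$ for all $t$.
\item $b\le_B a$ (Bruhat order) means that $a$ arises from $b$ by repeatedly exchanging an entry with a smaller entry to its right. This implies $b\preceq a$.
\end{itemize}
The lifting property \cite[Ch.~2]{BB} says that if $b\le_Ba$, then
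\begin{equation}\label{lifting}
\min(b,s_ib)\le_B\min(a,s_ia)\quad\text{and}\quad\max(b,s_ib)\le_B\max(a,s_ia).
\end{equation}
We say that $f$ has \emph{top term} $x^a$ if $f-x^a$ is a combination of monomials $x^b$ with $b\prec a$. In this case $x^a/x^b$ is a product of ratios $x_{t+1}/x_t$. So $x^a$ is the leading monomial of $f$ in every term order with $x_1<\cdots<x_n$.

\subsection{Nonsymmetric Hall--Littlewood polynomials}
Put $E_a:=T_w(x^{a^+})$, where $w$ is the shortest permutation taking $a^+$ to $a$; compare \cite{DL}. The usual rule for a parabolic module gives
\begin{equation}\label{action}
T_iE_a=\begin{cases}E_{s_ia}&a_i>a_{i+1},\\ qE_a&a_i=a_{i+1},\\ qE_{s_ia}+(q-1)E_a&a_i<a_{i+1}.\end{cases}
\end{equation}

\begin{lemma}\label{triangular}
The polynomial $E_a$ has top term $x^a$, and its exponents lie in the convex hull $\Delta_a$ of $\{b:b\le_Ba\}$. In particular, the $E_a$ form a basis of $\KK[\xx_n]$.
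\end{lemma}

\begin{proof}
Points of $\Delta_a$ are $\preceq a$, so we need only the second claim and the coefficient of $x^a$. Both are clear for $a=a^+$. Suppose they hold for $a$, and let $a_i>a_{i+1}$. The exponents of $T_i(x^b)$ lie on the line segment from $b$ to $s_ib$, and \eqref{lifting} gives $\Delta_a\cup s_i\Delta_a\subseteq\Delta_{s_ia}$. The point $s_ia$ is a vertex of $\Delta_{s_ia}$ and is not in $\Delta_a$. So $x^{s_ia}$ occurs in $T_iE_a$ only through $T_i(x^a)$, where its coefficient is $1$.
\end{proof}

Let $\xi_i:=T_{i-1}\cdots T_1(x_1^s)$. Since $T_i(x_i^d)=x_{i+1}^d+(1-q)\sum_{0<j<d}x_i^jx_{i+1}^{d-j}$ for $d\ge1$, induction shows that $\xi_i$ is the part of $P_s(x_1,\dots,x_i;q)$ divisible by $x_i$. Thus $K_s=\langle\xi_1,\dots,\xi_n\rangle$. By \eqref{action}, $K_s$ is the stable ideal generated by $x_1^s$. In particular,
\begin{equation}\label{big-entry}
E_a\in K_s\quad\text{whenever some }a_i\ge s.
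\end{equation}

At $q=0$ the \emph{key polynomials} \cite{LS} are $\kappa_a=\sum_{b\le_Ba}E_b$. They form a basis, and $\pi_i\kappa_a$ equals $\kappa_{s_ia}$ if $a_i>a_{i+1}$ and $\kappa_a$ otherwise.

\subsection{0-Hecke modules and characteristics}\label{characters}
A composition $\alpha\models n$ has descent set $\Des(\alpha)\subseteq[n-1]$ given by its partial sums, and $\maj(\alpha)$ is the sum of this set. The simple $H_n(0)$-module $\CC_\alpha$ is one-dimensional, with $\pib_i$ acting by $-1$ for $i\in\Des(\alpha)$ and by $0$ otherwise \cite{Norton}. Let $\PP_\alpha$ be its projective cover. The \emph{quasisymmetric characteristic} $\Ch$ is additive on exact sequences and sends $\CC_\alpha$ to the fundamental quasisymmetric function $F_\alpha=F_{\Des(\alpha)}$. For graded $V$, put $\Ch_t(V)=\sum_d\Ch(V_d)t^d$. We quote three facts.
\begin{enumerate}
\item[(F1)] $\Ch(\PP_\alpha)=\sum_{\Des(w)=\Des(\alpha)}F_{\Des(w^{-1})}$ \cite{KT}.
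\item[(F2)] Let $x_\alpha=\prod_{i\in\Des(\alpha)}x_1\cdots x_i$. The polynomials $\pib_w(x_\alpha)$ with $\Des(w)=\Des(\alpha)$ form a basis of a submodule $N_\alpha\cong\PP_\alpha$ of $\FF[\xx_n]$. Together these bases descend to a basis of $\FF[\xx_n]/\langle e_1,\dots,e_n\rangle$. See \cite{Huang}, or \cite[Lem.~5.5, Thm.~5.9]{HR} with $k=n$.
\item[(F3)] Let $\pib_i$ send an ordered set partition $\sigma$ to $-\sigma$, $0$, or $s_i\sigma$ according as the block of $i+1$ precedes, equals, or follows the block of $i$. The ordered set partitions with block sizes $\gamma\models n$ then span a module isomorphic to $\bigoplus_{\Des(\alpha)\subseteq\Des(\gamma)}\PP_\alpha$ \cite[Lem.~5.1, 5.2]{HR}.
\end{enumerate}
The rule in (F3) makes $\FF[\OP_{n,\lambda,s}]$ a projective $H_n(0)$-module.

Let $[n]!_q=\prod_{i\le n}(1+q+\cdots+q^{i-1})$. If $[n]!_q\neq0$ in $\FF$, each Young subgroup $\symm_\gamma$ gives an idempotent $\epsilon_\gamma=\sum_{w\in\symm_\gamma}T_w\big/\sum_{w\in\symm_\gamma}q^{\ell(w)}$. For a finite-dimensional $H_n(q)$-module $V$, put
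\begin{equation}\label{ch}
\Ch(V):=\sum_{\gamma\models n}\dim(\epsilon_\gamma V)\,M_\gamma,
\end{equation}
where $M_\gamma$ is the monomial quasisymmetric function. At $q=0$ this agrees with the definition above, because $\epsilon_\gamma$ acts on $\CC_\alpha$ by $1$ if $\Des(\alpha)\subseteq\Des(\gamma)$ and by $0$ otherwise. For $q\ne0$ the algebra $H_n(q)$ is semisimple, and \eqref{ch} is the Frobenius character by Young's rule.

\section{Hilbert series and staircase basis}\label{Hilbert}

We abbreviate $J=J^{(q)}_{n,\lambda,s}=\core(L)$. We will bound $\KK[\xx_n]/J$ from below using linear functionals, for all $q$, and from above using relations, for $q\neq0$. The functionals are unitriangular over $\ZZ[q]$, which lets us carry the upper bound to $q=0$.

\subsection{Staircases}
For $0\le i<s$, let $\lambda^{(i)}$ be obtained from $\lambda$ by removing the bottom box of column $j=\lambda_{i+1}$. If $j=0$, nothing is removed. Equivalently, $j$ is the last column of length greater than $i$. Given $a\in\{0,\dots,s-1\}^n$, start from $\lambda$ and apply the operations $\mu\mapsto\mu^{(a_t)}$ for $t=1,\dots,n$. The columns $j_1\cdots j_n$ used form the \emph{column word} of $a$. If $\mu$ is the shape just before step $t$, then
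\begin{equation}\label{greedy}
\mu'_{j_t+1}\le a_t,\qquad\text{and}\qquad a_t<\mu'_{j_t}\ \text{ if }j_t>0.
\end{equation}
Let $\AAA=\AAA_{n,\lambda,s}$ be the set of $a$ for which the final shape is empty. Sorting by $a_1$ gives $|\AAA_{n,\lambda,s}|=\sum_{i<s}|\AAA_{n-1,\lambda^{(i)},s}|$. Sorting by the block containing $1$ gives the same recursion for ordered set partitions. The initial values at $n=0$ agree, so
\begin{equation}\label{count}
|\AAA_{n,\lambda,s}|=|\OP_{n,\lambda,s}|.
\end{equation}

For a word $\jj=j_1j_2\cdots$, let $u^r_t$ be the number of letters $r$ strictly to the right of position $t$. Call $\jj$ a \emph{ballot word} if it consists of $\lambda'_r$ copies of each $r\ge1$ and some zeros, and $u_t^r\ge u_t^{r+1}$ for all $r\ge1$ and all $t$. Such a word records a way of removing the boxes of $\lambda$ one at a time, with $u^r_t$ the length of column $r$ after step $t$. A ballot word of length $n$ determines a \emph{staircase} $c(\jj)$ by
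\[
c(\jj)_t:=\begin{cases}u_t^{j_t}&j_t>0,\\ s-1&j_t=0.\end{cases}
\]
If $a\in\AAA$, its column word $\jj$ is a ballot word and $a\le c(\jj)$ by \eqref{greedy}. It follows from \eqref{count} that the $x^a$ for $a\in\AAA$ form Griffin's basis of $R_{n,\lambda,s}$ \cite{Griffin}, with the variables reversed.

Let $c^0$ be the staircase of the weakly decreasing ballot word. It reads $(|C|-1,\dots,1,0)$ on each segment $C$ and ends with $n-k$ entries $s-1$. Let $W\subseteq\symm_k$ be the Young subgroup preserving each segment.

\subsection{Functionals}

\begin{lemma}\label{phi}
The quotient $\KK[\xx_n]/L$ is free with basis $\{x^a:a\le c^0\}$. Let $\phi(f)$ be the coefficient of $x^{c^0}$ when $f+L$ is written in this basis. Then $\phi\circ T_i=-\phi$ for $s_i\in W$, and
\[
\phi(E_a)=\begin{cases}\sgn(w)&a=wc^0\text{ with }w\in W,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
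The ideal $L^\circ_\lambda$ has the classical generators $h_{|C|-p+1}(x_b,\dots,x_{b+p-1})$, where $C$ is a segment with least element $b$ and $1\le p\le|C|$. It is preserved by $T_i$ for $s_i\in W$. Modulo $L^\circ_\lambda$ we have $\xi_b\equiv x_b^s\equiv0$, because $\xi_b$ is symmetric in $x_1,\dots,x_{b-1}$ and $s\ge|C|$. So $\xi_i=T_{i-1}\cdots T_b(\xi_b)\in L^\circ_\lambda$ for every $i\in C$.

Thus $L$ is generated by $n$ homogeneous polynomials, of which the $i$th involves only $x_1,\dots,x_i$ and is monic in $x_i$ of degree $c^0_i+1$. This gives the basis, and shows that $\phi$ commutes with specialization. So we may take $\KK=\ZZ[q]$. Division by these generators only lowers exponents in the order $\prec$. Together with Lemma~\ref{triangular}, this gives $\phi(E_{c^0})=1$, and $\phi(E_a)=0$ unless $a\succeq c^0$.

Let $s_i\in W$. Then $T_i$ preserves $L$, and $T_i(x^{c^0})=s_i(x^{c^0})\equiv-x^{c^0}$ because the top degree of a coinvariant algebra is the sign representation. Since $x^{c^0}$ spans the top degree of $\KK[\xx_n]/L$, we get $\phi\circ T_i=-\phi$. By \eqref{action}, $\phi(E_{s_ia})=-\phi(E_a)$ if $a_i\ne a_{i+1}$, and $\phi(E_a)=0$ if $a_i=a_{i+1}$.

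Suppose $\phi(E_a)\ne0$. All entries of $a$ are at most $s-1$ by \eqref{big-entry}. As $a\succeq c^0$, the last $n-k$ entries equal $s-1$. By the previous paragraph, $a$ has distinct entries on each segment. Now $|a|=|c^0|$ forces $a\in Wc^0$.
\end{proof}

The next lemma is a Hecke version of the triangularity of the harmonic bases of Rhoades, Yu, and Zhao \cite{RYZ}.

\begin{lemma}\label{psi}
For each $b\in\AAA$ there are $\theta\in H_n(q)$ and a monomial $m$, independent of $\KK$ in the sense that $\theta$ is defined over $\ZZ[q]$, such that $\psi_b(f):=\phi(\theta(mf))$ satisfies
\[
\psi_b(x^b)=1,\qquad \psi_b(x^a)=0\ \text{ unless }a\succeq b.
\]
In particular, $\psi_b$ vanishes on every stable ideal on which $\phi$ vanishes.
\end{lemma}

\begin{proof}
We claim that for every staircase $c=c(\jj)$ there is a functional $\phi_c=\phi\circ\theta$ with $\phi_c(E_c)=1$, and $\phi_c(E_a)=0$ unless $a\ge_Bc$. Induct on the number of pairs $t<t'$ with $j_t<j_{t'}$. If there are none, then $c=c^0$ and we take $\phi$.

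Otherwise choose $i$ with $j_i<j_{i+1}$. Exchanging these two letters gives a ballot word with staircase $s_ic$. We have $c_i\ge c_{i+1}$: this is clear if $j_i=0$, and otherwise $c_i=u_i^{j_i}\ge u_i^{j_{i+1}}=c_{i+1}+1$. If $c_i=c_{i+1}$, we are done by induction. If $c_i>c_{i+1}$, put $\phi_c=\phi_{s_ic}\circ T_i$. Then $\phi_c(E_c)=1$ by \eqref{action}. If $\phi_c(E_a)\ne0$, then $a$ or $s_ia$ is $\ge_Bs_ic$, so $a\ge_Bc$ by \eqref{lifting}. This proves the claim.

By Lemma~\ref{triangular}, $\phi_c(x^c)=1$, and $\phi_c(x^a)=0$ unless $a\succeq c$. Given $b\in\AAA$, choose a staircase $c\ge b$ and put $\psi_b(f)=\phi_c(x^{c-b}f)$.
\end{proof}

\subsection{Relations}
For $S\subseteq[n]$, define $e_d^{(q)}(S)$ by
\begin{equation}\label{q-elementary}
\sum_{d\ge0}e^{(q)}_d(S)\,z^d=\prod_{t\in S}\left(q^{|[t]\setminus S|}+x_tz\right),
\end{equation}
and let
\[
\widetilde J=\widetilde J_{n,\lambda,s}:=K_s+\langle e_d^{(q)}(S)\,:\,S\subseteq[n],\ d>|S|-\delta_{n-|S|}\rangle .
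\]

\begin{lemma}\label{containment}
For every $q$, the ideal $\widetilde J$ is the stable ideal generated by $x_1^s$ and the polynomials $e_d(x_1,\dots,x_{n-m})$ with $d>n-m-\delta_m$. It is contained in $J$.
\end{lemma}

\begin{proof}
If $S$ contains both or neither of $i,i+1$, then \eqref{q-elementary} is symmetric in $x_i,x_{i+1}$. If $i\in S$ and $i+1\notin S$, then $T_i\,e_d^{(q)}(S)=e_d^{(q)}(s_iS)$, because $T_i(q^u+x_iz)=q^{u+1}+x_{i+1}z$. The quadratic relation handles the remaining case. So the $e^{(q)}_d(S)$ with $|S|=n-m$ span the module generated by $e_d(x_1,\dots,x_{n-m})$. This proves the first claim.

If $|S|=n-m$, then $S$ contains all but at most $m$ segments, and the segments it contains have total size at least $\delta_m$. The exponent $|[t]\setminus S|$ is constant on each of them, so each contributes a factor to \eqref{q-elementary} which is constant modulo $L^\circ_\lambda$. Hence \eqref{q-elementary} has degree at most $|S|-\delta_m$ in $z$ modulo $L^\circ_\lambda$. So the stable ideal $\widetilde J$ lies in $L$.
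\end{proof}

The next proof adapts the recursion of Garsia and Procesi \cite{GP} and Griffin \cite{Griffin}.

\begin{lemma}\label{spanning}
If $\FF$ is a field and $q\neq0$, then the $x^a$ with $a\in\AAA$ span $\FF[\xx_n]/\widetilde J$.
\end{lemma}

\begin{proof}
We induct on $n$, allowing any $\lambda$ with $\ell(\lambda)\le s$, of any size. For $n=0$ the ideal $\widetilde J$ contains $e_0=1$ unless $\lambda$ is empty, as required. Let $n\ge1$. For $0\le i<s$, consider
\[
V_i:=\{f\in\FF[x_2,\dots,x_n]\,:\,x_1^if\in\widetilde J+\langle x_1^{i+1}\rangle\}.
\]
Since $x_1^s\in\widetilde J$, it suffices to show that $V_i$ contains $\widetilde J_{n-1,\lambda^{(i)},s}$, written in $x_2,\dots,x_n$. As $V_i$ is an ideal preserved by $T_2,\dots,T_{n-1}$, we need only check the generators in Lemma~\ref{containment}. First, $x_2^s\equiv\xi_2$ modulo $x_1$. The others are $e_d(U)$ with $U=\{2,\dots,n-m\}$ and $d>n-1-m-\delta_m(\lambda^{(i)})$.

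If $d>n-m-\delta_m(\lambda)$, then $e_d(U)$ is congruent modulo $x_1$ to $e_d(U\cup\{1\})\in\widetilde J$. Otherwise we must have $m\ge\lambda_{i+1}$ and $d=n-m-\delta_m(\lambda)$. For $r\ge1$ we have $e_{d+r}(U)+x_1e_{d+r-1}(U)=e_{d+r}(U\cup\{1\})\in\widetilde J$. Therefore
\[
(-x_1)^ie_d(U)\equiv e_{d+i}(U)\pmod{\widetilde J}.
\]
The inequality $m\ge\lambda_{i+1}$ says that $i\ge\lambda'_{m+1}$, that is, $d+i>|U|-\delta_{m+1}(\lambda)$. So $e^{(q)}_{d+i}(U)\in\widetilde J$. This polynomial is a power of $q$ times $e_{d+i}(U)$, and $q\ne0$.
\end{proof}

\subsection{The basis theorem}

\begin{theorem}\label{basis-theorem}
Let $\FF$ be any field and $q\in\FF$.
\begin{enumerate}
\item Over $\ZZ[q]$, the ring $S^{(q)}_{n,\lambda,s}$ is free with basis $\{x^a:a\in\AAA\}$. It specializes to the ring $S^{(q)}_{n,\lambda,s}$ over $\FF$, which therefore has dimension $|\OP_{n,\lambda,s}|$ and Hilbert series $\sum_{a\in\AAA}t^{|a|}$.
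\item These monomials are the standard monomials of $J^{(q)}_{n,\lambda,s}$ for every term order with $x_1<\cdots<x_n$.
\item If $q\ne0$, then $J^{(q)}_{n,\lambda,s}=\widetilde J_{n,\lambda,s}$.
\item $J^{(q)}_{n,\lambda,s}$ contains every stable ideal on which $\phi$ vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi=(\psi_b)_{b\in\AAA}:\KK[\xx_n]\to\KK^\AAA$. The matrix $(\psi_b(x^a))_{a,b\in\AAA}$ is unitriangular. Hence
\begin{equation}\label{splitting}
\KK[\xx_n]=\mathrm{span}\{x^a:a\in\AAA\}\oplus\ker\Psi,
\end{equation}
and this decomposition commutes with specialization. We have $\widetilde J\subseteq J\subseteq\ker\Psi$. Over a field with $q\ne0$, Lemma~\ref{spanning} forces all three to be equal, which proves (3).

Next let $\KK=\ZZ[q]$ and $f\in\ker\Psi$. By the case of $\QQ(q)$, each $T_w(f)$ lies in $L\otimes\QQ(q)$. Since $\KK[\xx_n]/L$ is free, $T_w(f)\in L$. So $J=\ker\Psi$ over $\ZZ[q]$. For arbitrary $\FF$ and $q$, the kernel of $\Psi$ is spanned by the image of this ideal. That span is stable and lies in $L$, so again $J=\ker\Psi$. This proves (1) and (4).

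Finally, if $b\in\AAA$ and $x^b$ is the leading monomial of $f$, then $\psi_b(f)$ is the leading coefficient, so $f\notin J$. Thus every such $x^b$ is standard, and (2) follows by counting.
\end{proof}

\begin{corollary}\label{special-cases}
Over $\QQ$ we have $J^{(1)}_{n,\lambda,s}=I_{n,\lambda,s}$. The ideal $J^{(q)}_{n,(1^k),k}$ is the ideal $J_{n,k}$ of \cite{HR} when $q=0$, and the ideal of \cite{HRSc} over $\QQ(q)$.
\end{corollary}

\begin{proof}
The first and last claims follow by comparing generators in Theorem~\ref{basis-theorem}(3). At $q=0$ we have $J_{n,k}=\widetilde J\subseteq J$, and both ideals have codimension $|\OP_{n,k}|$ by \cite[Thm.~3.8]{HR}.
\end{proof}

By Theorem~\ref{basis-theorem}, the reduced Gr\"obner basis of $J$ has coefficients in $\ZZ[q]$ and is the same for all term orders with $x_1<\cdots<x_n$. At $q=1$ this confirms a conjecture of Yu \cite{Yu} on the lexicographic and graded reverse lexicographic orders.

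\section{A Gr\"obner basis at $q=0$}\label{Groebner}

In this section $q=0$. The proof of Lemma~\ref{spanning} divides by $q$, so we need a different source of relations. We build them from the operators
\[
\Pi_p:=\pi_p\pi_{p+1}\cdots\pi_{n-1},\qquad \Pi_n:=1 .
\]
On polynomials in $x_1,\dots,x_{N-1}$, where $p\le N\le n$, this operator agrees with $\pi_p\cdots\pi_{N-1}$, and we use that form below. The operator $\Pi_1$ is familiar from the shift $w\mapsto1\times w$ of Schubert polynomials \cite{Macdonald}.

\subsection{The polynomials $g_\jj$}
Let $\BBB$ be the set of ballot words $\jj=j_1\cdots j_{n+1}$ with $j_{n+1}=1$. Such a word has $n-k+1$ zeros. For $t\in[n]$ put
\[
a(\jj)_t:=u_t^{j_t+1},\qquad p(t):=1+|\{t'<t\,:\,j_{t'}<j_t\}| .
\]

\begin{defn}\label{g-definition}
Let $\jj\in\BBB$ and $g_0:=1$. For $r=1,\dots,\lambda_1$, let $t_1<t_2<\cdots$ be the positions $t\in[n]$ with $j_t<r$, and set
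\[
m_r:=\prod_ix_i^{u^r_{t_i}-u^{r+1}_{t_i}},\qquad g_r:=\Bigg(\prod_{t\in[n]:\ j_t=r}\Pi_{p(t)}\Bigg)(m_r\,g_{r-1}).
\]
The operators are written from left to right in order of increasing $t$. Let $g_\jj:=g_{\lambda_1}$.
\end{defn}

For example, let $n=7$, $\lambda=(2,2,1,1,1)$, and $\jj=12102111$. Then $a(\jj)=(2,0,1,3,0,0,0)$, and
\[
g_1=\Pi_1\Pi_1\Pi_2\Pi_2(x_1^2)=h_2(x_1,x_2,x_3),\qquad g_\jj=\Pi_2\Pi_4(x_1^2x_2x_3\,g_1)=x_1\kappa_{(1,0,1,3,0,0,0)} .
\]
Definition~\ref{g-definition} resembles Magyar's formula for Schubert polynomials \cite{Magyar}, although the exponents of $m_r$ need not be weakly decreasing. The vectors $a(\jj)$ play the role of the leading exponents in Yu's recursive Gr\"obner basis of $I_{n,\lambda,s}$ \cite{Yu}.

\subsection{Inserting a variable}
Fix $1\le p\le N$.

\begin{lemma}\label{top-term}
If $f\in\FF[\xx_{N-1}]$ has top term $x^a$, then $\Pi_p(f)$ has top term $x^{a'}$, where $a'$ is $a$ with a zero inserted in position $p$.
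\end{lemma}

\begin{proof}
Inserting a zero preserves $\prec$, so we may take $f=x^a$. We use downward induction on $p$, the case $p=N$ being trivial. Let $x^b$ occur in $\Pi_{p+1}(x^a)$. Then $b$ agrees with $a$ in the first $p$ coordinates. In a monomial of $\pi_p(x^b)$, the exponent $y$ of $x_{p+1}$ satisfies $y\le a_p$ if $a_p\ge b_{p+1}$, and $y<b_{p+1}$ otherwise.

Applying $\pi_p$ changes only the suffix sum starting at $p+1$, and the other suffix sums are bounded by those of $a'$ by induction. This one becomes
\[
(y-b_{p+1})+a_{p+1}+\cdots+a_{N-1}\le a_p+\cdots+a_{N-1},
\]
with equality only if $b_{p+1}=0$ and $y=a_p$. So every exponent is $\preceq a'$, and $x^{a'}$ arises once, from the top term of $\Pi_{p+1}(x^a)$.
\end{proof}

For a partition $\mu$ with $|\mu|\le N$, let $J^\circ_{N,\mu}$ be the core of $L^\circ_\mu$ in $\FF[\xx_N]$. Let $\eta$ be the length of the last column of $\mu$. Let $\mu^-$ be $\mu$ with one box removed from that column, and assume $\mu^-$ is nonempty. Consider the ideal
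\[
V:=\{f\in J^\circ_{N-1,\mu^-}\,:\,(x_1\cdots x_{p-1})^\eta\text{ divides }f\}\subseteq\FF[\xx_{N-1}].
\]

\begin{lemma}\label{insertion}
We have $\Pi_p(V)\subseteq J^\circ_{N,\mu}$.
\end{lemma}

\begin{proof}
We will use the relations
\begin{equation}\label{commute}
\pi_i\Pi_p=\Pi_p\pi_i\ \ (i\le p-2),\qquad \pi_p\Pi_p=\Pi_p,\qquad \pi_{i+1}\Pi_p=\Pi_p\pi_i\ \ (p\le i\le N-2).
\end{equation}

First let $p=1$. By \eqref{commute}, $\Pi_1(V)$ is an $H_N(0)$-module, so it suffices to show $\Pi_1(L^\circ_{\mu^-})\subseteq L^\circ_\mu$. The ideal $L^\circ_{\mu^-}$ is generated by the $e_d(\xx_b)$, where $d\ge1$ and $b$ is the end of a segment of $\mu^-$. Since the shortest column comes first, $b+1$ is the end of a segment of $\mu$. We have
\[
\Pi_1(e_d(\xx_b)f)=\partial_1\cdots\partial_b\big(x_1\cdots x_b\,e_d(\xx_b)\,\Pi_{b+1}(f)\big),\qquad e_d(\xx_b)=\sum_{i=0}^d(-x_{b+1})^{d-i}e_i(\xx_{b+1}).
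\]
So $x_1\cdots x_b\,e_d(\xx_b)$ lies in $\langle e_i(\xx_{b+1}):i\ge1\rangle$; the term $i=0$ gives a multiple of $e_{b+1}(\xx_{b+1})$. This ideal is preserved by $\partial_1,\dots,\partial_b$ and lies in $L^\circ_\mu$.

Now let $p\ge2$. By \eqref{commute}, $\Pi_p(V)$ is preserved by every $\pi_i$ with $i\neq p-1$. So it suffices to show $\pi_w\Pi_p(f)\in L^\circ_\mu$ for $f\in V$ and for $w$ increasing on $[p-1]$ and on $\{p,\dots,N\}$. If $w(1)=1$, then $\pi_w\Pi_p(f)$ is divisible by $x_1^\eta$. This lies in $L^\circ_\mu$, because the first segment has size $\eta$. Otherwise $w(p)=1$, so $\pi_w=\pi_{w'}\pi_1\cdots\pi_{p-1}$ for some $w'$. Then $\pi_w\Pi_p(f)=\pi_{w'}\Pi_1(f)$, and the case $p=1$ applies.
\end{proof}

\begin{lemma}\label{twisted}
Let $v=(v_1\ge\cdots\ge v_N\ge0)$, and let $v'$ be $v$ with $v_p$ deleted. If $f\in\FF[\xx_{N-1}]$ and $x^{v'}f\in V$, then $x^v\,\Pi_p(f)\in J^\circ_{N,\mu}$.
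\end{lemma}

\begin{proof}
Powers of $x_ix_{i+1}$ commute with $\pi_i$. Hence $x^v\,\Pi_p=\Theta\,x^{v'}$ as operators, where
\[
\Theta=x_p^{v_p-v_{p+1}}\,\pi_p\,x_{p+1}^{v_{p+1}-v_{p+2}}\,\pi_{p+1}\cdots x_{N-1}^{v_{N-1}-v_N}\,\pi_{N-1}\,x_N^{v_N}.
\]
Write each factor $x_i$ in $\Theta$ as $(x_p+\cdots+x_i)-(x_p+\cdots+x_{i-1})$. The first sum commutes with $\pi_p,\dots,\pi_{i-1}$ and can be moved to the far left. The second commutes with $\pi_i,\dots,\pi_{N-1}$ and can be moved to the far right. So $\Theta$ is a sum of operators $y\,\Pi_p\,y'$ with $y\in\FF[\xx_N]$ and $y'\in\FF[\xx_{N-1}]$. Since $V$ and $J^\circ_{N,\mu}$ are ideals, Lemma~\ref{insertion} finishes the proof.
\end{proof}

\subsection{The Gr\"obner basis}

\begin{theorem}\label{groebner-theorem}
Let $\FF$ be any field. For every term order with $x_1<\cdots<x_n$, the polynomials
\[
h_s(x_1,\dots,x_i)\quad(1\le i\le n)\qquad\text{and}\qquad g_\jj\quad(\jj\in\BBB)
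\]
form a Gr\"obner basis of $J^{(0)}_{n,\lambda,s}$. Their leading monomials are $x_i^s$ and $x^{a(\jj)}$.
\end{theorem}

\begin{proof}
Fix $\jj\in\BBB$. We view the construction of $g_\jj$ as inserting the positions of $\jj$ one at a time. During stage $r$, let $Q\subseteq[n]$ consist of all $t$ with $j_t<r$, together with those $t$ with $j_t=r$ whose operator has already been applied. The latter are inserted from right to left. The current polynomial $f$ lies in $\FF[\xx_{|Q|}]$, and we match the variables with the elements of $Q$ in increasing order. A newly inserted $t$ becomes the $p(t)$th element of $Q$.

By Lemma~\ref{top-term} and induction on $r$, the top term of $g_r$ has exponent $u_t^{j_t+1}-u_t^{r+1}$ at the variable matched with $t$. So $g_\jj$ has top term $x^{a(\jj)}$.

Let $\mu$ be the partition whose column lengths count the nonzero letters of $\jj$ in the positions $Q\cup\{n+1\}$. Let $v=(u_t^{r+1})_{t\in Q}$, which is weakly decreasing. We claim that at all times
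\begin{equation}\label{invariant}
x^vf\in J^\circ_{|Q|,\mu}.
\end{equation}
At the start of stage $r$ we have $f=m_rg_{r-1}$, so $x^vf=g_{r-1}\prod_ix_i^{u^r_{t_i}}$. For $r\ge2$, the claim is then the same as at the end of stage $r-1$. For $r=1$ we have $\mu=(1)$, and each $u^1_{t_i}$ is positive. So $x^vf$ is a multiple of $x_1\cdots x_{|Q|}$, which generates a stable ideal inside $L^\circ_{(1)}=\langle x_1\rangle$.

Now insert a position $t$ with $j_t=r$. This adds a box to $\mu$ in its last column, whose new length is $\eta=u^r_t+1$. The operators applied so far in this stage involve only variables $x_i$ with $i\ge p(t)$. Hence, for $i<p(t)$, the polynomial $x^vf$ before the insertion is divisible by $x_i^{u^r_{t_i}}$. Here $u^r_{t_i}\ge\eta$, because $t_i<t$. So Lemma~\ref{twisted} gives \eqref{invariant} after the insertion. At the end we have $Q=[n]$, $\mu=\lambda$, and $v=0$. Thus $g_\jj\in J^\circ_{n,\lambda}\subseteq J$.

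The polynomials $h_s(x_1,\dots,x_i)$ lie in $K_s\subseteq J$. By Theorem~\ref{basis-theorem}(2), it remains to show that each $a\in\{0,\dots,s-1\}^n$ outside $\AAA$ satisfies $a\ge a(\jj)$ for some $\jj\in\BBB$. The column word of $a$ has at least $n-k+1$ zeros. Cut it off after the $(n-k+1)$st zero, in position $t_0$ say. At this point $n+1-t_0\ge1$ boxes of $\lambda$ remain. Extend the word by removing them one at a time, always from the last column. The result is a word $\jj\in\BBB$. We have $a(\jj)_t\le a_t$ for $t\le t_0$ by \eqref{greedy}, and $a(\jj)_t=0$ for $t>t_0$.
\end{proof}

For the smallest non-hook $\lambda=(2,2)$, with $n=4$ and $s=2$, the words $21021$ and $22101$ give $e_2(x_1,x_2,x_3)$ and $e_1(\xx_4)$. After discarding redundant elements we obtain
\[
J^{(0)}_{4,(2,2),2}=\langle h_2(x_1),\ h_2(x_1,x_2),\ h_2(x_1,x_2,x_3),\ e_2(x_1,x_2,x_3),\ e_1(\xx_4)\rangle,
\]
with standard monomials $1,x_1,x_2,x_3,x_1x_2,x_1x_3$.

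\section{Module structure over the 0-Hecke algebra}\label{Module}

We keep $q=0$.

\subsection{Hooks}
The following theorem contains the isomorphism $S_{n,k}\cong\FF[\OP_{n,k}]$ of \cite{HR} as the case $r=1$, $s=k$. The case $k=n$ is due to Huang \cite{Huang}.

\begin{theorem}\label{hook-theorem}
Let $\lambda=(r,1^{k-r})$. Then
\[
S^{(0)}_{n,\lambda,s}\cong\bigoplus_{(\alpha,\mu)}\PP_\alpha\cong\FF[\OP_{n,\lambda,s}].
\]
The sum is over compositions $\alpha\models n$ with $\Des(\alpha)\subseteq[n-r]$ and partitions $\mu$ with $\mu_1\le n-k$ and $\ell(\mu)\le s-\ell(\alpha)$. The summand $(\alpha,\mu)$ lies in degree $\maj(\alpha)+|\mu|$.
\end{theorem}

\begin{proof}
The ring $\FF[\xx_n]$ is free over the symmetric polynomials. So (F2) gives $\FF[\xx_n]=\bigoplus e_\mu N_\alpha$, summed over all $\alpha\models n$ and all $\mu$ with $\mu_1\le n$. Let $\nu(\alpha,\mu)$ be the exponent of $x_\alpha\prod_i(x_1\cdots x_{\mu_i})$. Its first part is $\ell(\alpha)-1+\ell(\mu)$.

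For a partition $\nu$, let $G_\nu$ be the span of the $x^a$ with $a^+\trianglelefteq\nu$ in dominance order. By Lemma~\ref{triangular}, the $E_a$ with $a^+\trianglelefteq\nu$ form a basis of $G_\nu$, and $e_\mu N_\alpha\subseteq G_{\nu(\alpha,\mu)}$. The pairs with $\nu(\alpha,\mu)=\nu$ correspond to the $\alpha$ with $\Des(\alpha)\subseteq\{i:\nu_i>\nu_{i+1}\}$. Their total dimension is therefore the number of rearrangements of $\nu$. It follows that $G_\nu$ is the sum of the $e_\mu N_\alpha$ with $\nu(\alpha,\mu)\trianglelefteq\nu$.

If $\nu_1\ge s$, then \eqref{big-entry} gives $G_\nu\subseteq J+\sum_{\rho\lhd\nu}G_\rho$. By induction, the quotient is spanned by the $e_\mu N_\alpha$ with $\ell(\alpha)+\ell(\mu)\le s$. By Lemma~\ref{containment}, $J$ contains $x_1\cdots x_{n-r+1}$ and $e_d(\xx_n)$ for $d>n-k$. So $e_\mu N_\alpha\subseteq J$ unless $\Des(\alpha)\subseteq[n-r]$ and $\mu_1\le n-k$. We obtain a graded surjection from the stated direct sum onto $S^{(0)}_{n,\lambda,s}$.

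Next we decompose $\FF[\OP_{n,\lambda,s}]$. Deleting empty blocks leaves block sizes $\gamma\models n$ with $\Des(\gamma)\subseteq[n-r]$. There are $s-1-k+r$ blocks which may be empty, so a given $\gamma$ with $y$ descents arises in $\binom{s-1-k+r}{s-1-y}$ ways. Let $\Des(\alpha)\subseteq[n-r]$ have size $d$. By (F3), the multiplicity of $\PP_\alpha$ is
\[
\sum_y\binom{n-r-d}{y-d}\binom{s-1-k+r}{s-1-y}=\binom{n-k+s-1-d}{s-1-d},
\]
which is the number of allowed $\mu$. This proves the second isomorphism. The direct sum thus has dimension $|\OP_{n,\lambda,s}|$, so the surjection is bijective by Theorem~\ref{basis-theorem}.
\end{proof}

\subsection{Other shapes}

\begin{theorem}\label{nonhook-theorem}
Suppose $\lambda$ is not a hook. No graded $H_n(0)$-module with the same graded characteristic as $S^{(0)}_{n,\lambda,s}$ is projective. In particular, none is isomorphic to $\FF[\OP_{n,\lambda,s}]$.
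\end{theorem}

\begin{proof}
Call a simple module \emph{initial} if its descent set is $\{1,\dots,b\}$ for some $b\ge0$. Every $\PP_\alpha$ has an initial composition factor. Indeed, put $b=|\Des(\alpha)|$ and $w(1)=b+1$. Let $w(i+1)$ be the largest unused value below $b+1$ if $i\in\Des(\alpha)$, and the smallest unused value above $b+1$ otherwise. Then $\Des(w)=\Des(\alpha)$ and $\Des(w^{-1})=\{1,\dots,b\}$, so (F1) applies.

Let $D=|c^0|$. The degree $D$ component of $S^{(0)}_{n,\lambda,s}$ is nonzero. Since graded components are direct summands, it suffices to show that this one has no initial composition factor.

Suppose $\phi(\kappa_a)\ne0$. By Lemma~\ref{phi}, $a$ is a rearrangement of $c^0$ with $a\succeq c^0$, so its last $n-k$ entries are $s-1$. Also $\phi\circ\pi_i=0$ for $s_i\in W$, so $a$ is strictly decreasing on each segment. Hence $a=c^0$.

Now let $|a|=D$ and $\kappa_a\notin J$. In degree $D$ the ideal $L$ is the kernel of $\phi$, so $\pi_w\kappa_a=\kappa_{c^0}$ for some $w$. Thus $a$ arises from $c^0$ by moving larger entries left past smaller ones. As $\lambda'_2\ge2$, the word $c^0$ has two entries $1$ to the left of an entry $0$, and therefore so does $a$.

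Filter the degree $D$ component by the images of the keys, placing $\kappa_{s_ia}$ before $\kappa_a$ when $a_i>a_{i+1}$. Each nonzero subquotient comes from some $\kappa_a\notin J$ and is simple with descent set $\{i:a_i>a_{i+1}\}$. If it were initial, $a$ would strictly decrease and then weakly increase. Such a word has at most one $1$ to the left of a $0$, which is a contradiction.
\end{proof}

\section{Characteristic formulas}\label{Characteristic}

Flatness reduces the characteristic to the case $q=1$. That specializing a free Hecke module at $q=0$ turns its Frobenius character into its quasisymmetric characteristic is known; see Kim, Lee, and Oh \cite{KLO}. We give a short argument valid over any field.

\begin{theorem}\label{characteristic-theorem}
Let $\FF$ be a field and let $q\in\FF$ satisfy $[n]!_q\ne0$; for instance, $q=0$. Then
\[
\Ch_t\big(S^{(q)}_{n,\lambda,s}\big)=\grFrob(R_{n,\lambda,s};t).
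\]
\end{theorem}

\begin{proof}
Each $\epsilon_\gamma$ is defined over the domain $\ZZ[q][1/[n]!_q]$. By Theorem~\ref{basis-theorem}(1), it acts on each graded component by an idempotent matrix over this ring. The ranks of $\epsilon_\gamma$ and $1-\epsilon_\gamma$ cannot increase under specialization, and their sum is constant. So $\epsilon_\gamma$ has the same rank in every specialization to a field. Hence \eqref{ch} is independent of $\FF$ and $q$. Take $\FF=\QQ$ and $q=1$, and apply Corollary~\ref{special-cases}.
\end{proof}

For $\lambda=(1^k)$ and $s=k$, this explains the identity $\Ch_t(S_{n,k})=\grFrob(R_{n,k};t)$, as requested in \cite[Problem 7.1]{HR}: the two rings are fibers of the flat family generically described in \cite{HRSc}.

When $k=n$, the proof of Lemma~\ref{phi} shows that $L=L^\circ_\lambda$, so $s$ plays no role. Write $J_\lambda:=J^{(0)}_{n,\lambda,s}$.

\begin{theorem}\label{unique-theorem}
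Let $\lambda\vdash n$ and let $\FF$ be any field. Then $J_\lambda$ is the unique homogeneous $H_n(0)$-stable ideal $J'\subseteq\FF[\xx_n]$ such that $\Ch_t(\FF[\xx_n]/J')=\grFrob(R_\lambda;t)$.
\end{theorem}

\begin{proof}
The ideal $J_\lambda$ has this property by Theorem~\ref{characteristic-theorem}. Let $J'$ be any such ideal. Let $w_0$ be the longest element of $W$, and put $\varepsilon=\sgn(w_0)\pib_{w_0}$. Then $\varepsilon$ is idempotent, $\varepsilon\pib_i=-\varepsilon$ for $s_i\in W$, and $\phi\circ\varepsilon=\phi$.

By \eqref{action}, $\varepsilon E_a=0$ unless $a$ has distinct entries on each segment. In degree $D=|c^0|$ this forces $a=wc^0$ with $w\in W$, and then $\varepsilon E_a=\sgn(w)\,\varepsilon E_{c^0}$. Comparing with Lemma~\ref{phi}, we find that
\begin{equation}\label{rank-one}
\varepsilon(f)=\phi(f)\cdot\varepsilon E_{c^0}\qquad\text{for all $f$ homogeneous of degree }D.
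\end{equation}

Since $\phi(\varepsilon E_{c^0})=1$, the idempotent $\varepsilon$ is nonzero on the degree $D$ component of $\FF[\xx_n]/J_\lambda$. The rank of an idempotent on a module depends only on the composition factors. So $\varepsilon$ is also nonzero on the degree $D$ component of $\FF[\xx_n]/J'$, and \eqref{rank-one} shows that $\varepsilon E_{c^0}\notin J'$. As $J'$ is stable, \eqref{rank-one} now implies that $\phi$ vanishes on $J'$. By Theorem~\ref{basis-theorem}(4) we have $J'\subseteq J_\lambda$. The two ideals have the same codimension, so they are equal.
\end{proof}

The hypothesis $k=n$ cannot be dropped. For $n=2$, $\lambda=(1)$, and $s=3$, the ideals
\[
\langle x_1x_2+c(x_1^2+x_2^2)\rangle+\langle x_1,x_2\rangle^3\qquad(c\in\FF)
\]
are all stable, and their quotients have the same graded characteristic. Ours is the one with $c=0$.

\section{Conclusion}\label{Conclusion}

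\subsection{Gr\"obner bases for all $q$}
By Theorems~\ref{basis-theorem} and \ref{groebner-theorem}, each $g_\jj$ lifts to an element of $J^{(q)}_{n,\lambda,s}$ over $\ZZ[q]$. A lift can be computed from the splitting \eqref{splitting}, but we have no closed formula for one.

\begin{problem}
Find a $q$-analog of Definition~\ref{g-definition} which gives a Gr\"obner basis of $J^{(q)}_{n,\lambda,s}$ for every $q$.
\end{problem}

\subsection{Non-projective modules}
When $\lambda$ is not a hook, Theorem~\ref{characteristic-theorem} gives the composition factors of $S^{(0)}_{n,\lambda,s}$, and Theorem~\ref{nonhook-theorem} shows that the module is not projective. We have not determined its indecomposable summands.

\begin{problem}
Decompose $S^{(0)}_{n,\lambda,s}$ into indecomposable $H_n(0)$-modules, and relate the summands to the 0-Hecke skew Specht modules studied in \cite{KLO}.
\end{problem}

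\end{document}
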